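\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\rt}{\operatorname{rt}}

\title{Routing Permutations on High-Dimensional Grids\\ in Nearly Diameter Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every vertex of a graph holds one pebble. In one round, the pebbles at the two ends of each edge of a matching may be swapped. The \emph{routing number} of the graph, introduced by Alon, Chung and Graham, is the number of rounds needed to realize an arbitrary permutation. For the $d$-dimensional grid of side $n$ it is at least the diameter $d(n-1)$, and the classical axis-by-axis scheme shows that it is at most $(2d-1)n$.

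We close this gap of a factor two in high dimension. For $n\ge d^{30}$, the routing number of the grid is $dn+O(n\sqrt{d\log d})$. The routing number of the torus, where the gap was a factor four, is $dn/2+O(n\sqrt{d\log d})$. Thus both are asymptotic to the diameter. We also prove that a scheme which works on one axis per round, in an order fixed in advance, needs $(2d-O(1))n$ rounds on the grid.
\end{abstract}

\section{Introduction}

We study how quickly items can be rearranged in a network that has no spare room. Consider a quantum processor whose qubits sit on the vertices of a lattice, with gates available only between neighbors. Before a layer of long-range gates is applied, the qubits must be brought to suitable positions by swaps. Disjoint swaps run in parallel, and the cost of the rearrangement is the number of parallel rounds. The same problem arises in a processor array whose nodes store a single packet each.

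Distance is not the only obstacle. On the $2\times2$ grid, suppose that the items in two opposite corners must trade places and the other two must end where they started. No item has to travel farther than two edges. Yet three rounds are needed, because every move pushes another item out of place. On a large grid this interference occurs everywhere at once. This leads to the following question: \emph{can every permutation of a full grid be carried out in about the time that a single item needs to cross it?}

Alon, Chung and Graham~\cite{ACG} formalized the problem as \emph{routing via matchings}, and called the worst-case number of rounds on a graph $G$ its routing number $\rt(G)$. On the grid $P_n^d$, the standard solution~\cite{ACG,BA} permutes the items along the axes $1,2,\dots,d,\dots,2,1$ in turn. It takes $(2d-1)n$ rounds, almost twice the diameter. To our knowledge, the coefficient $2d-1$ of $n$ has not been improved in any dimension, for either the grid or the torus $C_n^d$.

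\paragraph*{Our results.}
We answer the question affirmatively in high dimension. Table~\ref{tab} collects the bounds.

\smallskip\noindent
\emph{Lower bound for single-axis schemes.} We first show that the standard solution is nearly optimal within its class. If each round uses a single axis, and the sequence of axes does not depend on the permutation, then $(2d-2\ln2)n-O(d)$ rounds are necessary (Section~\ref{sec:lower}).

\smallskip\noindent
\emph{Routing in nearly diameter time.} Our main result, Theorem~\ref{thm:main}, states that for $n\ge d^{30}$,
\[
\rt(P_n^d)=dn+O\big(n\sqrt{d\log d}\big),\qquad
\rt(C_n^d)=\tfrac12dn+O\big(n\sqrt{d\log d}\big).
\]
The ratio of routing number to diameter therefore tends to $1$ as $d$ grows. The result gives no improvement in small dimensions such as $d=2$.

The proof has two parts. In Section~\ref{sec:walks} we construct random walks, barely longer than the diameter, that load all arcs almost equally at every moment, whatever the permutation. We need the loads to be bounded from below as well as from above, since an item can cross an edge only when another one crosses it backwards. In Section~\ref{sec:routing} we turn these walks into swaps, losing only a lower-order term.

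\begin{table}[t]
\centering
\caption{Worst-case number of rounds in dimension $d$. The last column assumes $n\ge d^{30}$.}
\label{tab}
\smallskip
\begin{tabular}{|l|c|c|c|}
\hline
Graph & Diameter & Previous upper bound & Theorem~\ref{thm:main}\\ \hline
Grid $P_n^d$ & $d(n-1)$ & $(2d-1)n$ \cite{ACG} & $dn+O(n\sqrt{d\log d})$\\ \hline
Torus $C_n^d$ & $d\lfloor n/2\rfloor$ & $(2d-1)(n-1)$ \cite{ACG,LLY} & $dn/2+O(n\sqrt{d\log d})$\\ \hline
\end{tabular}
\end{table}

\paragraph*{Related Work.}
The axis-by-axis scheme descends from the rearrangeable networks of Bene\v{s}~\cite{Benes}. It was developed for Cartesian products by Baumslag and Annexstein~\cite{BA} and, in the matching model, in~\cite{ACG}. It is still the tool used to compile quantum circuits onto $d$-dimensional grids, see for instance~\cite{FGHD}. Li, Lu and Yang~\cite{LLY} proved that $\rt(C_n)=n-1$, so in dimension one the torus does need about twice its diameter. For planar grids, Alpert et al.~\cite{Alpert} bounded the routing number of convex pieces up to a constant factor, and Banerjee, Liang and Tohid~\cite{BLT} gave a locality-aware version of the standard scheme.

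When nodes may queue several packets and use all their links at once, much more is known. Leighton, Makedon and Tollis~\cite{LMT} route on the square mesh in $2n-2$ steps with constant queues, and Suel~\cite{Suel} comes close to the diameter in higher dimensions. These algorithms rely on the extra storage, which our model forbids.

We use several known ideas. Routing through a random intermediate vertex is due to Valiant and Brebner~\cite{VB}. Alternating long moves with cheap rearrangements inside small blocks is standard for meshes, see~\cite{Suel}. Describing misplaced items by a circulation between blocks, and decomposing it into cycles, appears in the work of Demaine et al.~\cite{DFKMS} on motion planning. Our walks are built from the product theorem of Harper~\cite{Harper} and of Hsieh and Kleitman~\cite{HK}.

\section{Preliminaries}

The path $P_n$ and the cycle $C_n$ have vertex set $\{0,\dots,n-1\}$. Their $d$-th Cartesian powers are the \emph{grid} $P_n^d$ and the \emph{torus} $C_n^d$. An edge has \emph{direction} $i$ if its ends differ in coordinate $i$, and $e_i$ is the $i$-th unit vector. An \emph{arc} $uv$ is an ordered pair of adjacent vertices. A \emph{walk} with $T$ steps is a sequence $X_0,\dots,X_T$ in which consecutive vertices are equal or adjacent. It \emph{uses $uv$ at step $t$} if $X_{t-1}=u$ and $X_t=v$. We write $a=b\pm c$ for $|a-b|\le c$, and we set $a^+=\max(a,0)$ and $a^-=\max(-a,0)$.

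\begin{definition}
Place one pebble on each vertex of a connected graph $G$. A \emph{round} selects a matching and swaps the pebbles on each of its edges. The \emph{routing number} $\rt(G)$ is the least $k$ such that, for every permutation $\pi$ of $V(G)$, some sequence of $k$ rounds takes the pebble on $v$ to $\pi(v)$ for all $v$.
\end{definition}

A pebble crosses at most one edge per round, so $\rt(G)$ is at least the diameter of $G$. We use the following classical facts.

\begin{theorem}[\cite{ACG,BA}]\label{thm:product}
\leavevmode
\begin{enumerate}[i)]
\item $\rt(P_n)\le n$.
\item Every permutation of a finite product set $A\times B$ is a composition of three permutations, of which the first and third preserve the $A$-coordinate and the second preserves the $B$-coordinate.
\item Consequently, a product of $d$ paths with at most $s$ vertices each has routing number at most $(2d-1)s$.
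\end{enumerate}
\end{theorem}

A finite graded poset is \emph{normal} if, for any two consecutive levels, there is a random pair $a<b$ with $a$ uniform on the lower level and $b$ uniform on the upper one. This is equivalent to the normalized matching property.

\begin{theorem}[\cite{Harper,HK}]\label{thm:harper}
If two finite graded posets are normal and their level sizes form log-concave sequences, then their product has the same two properties.
\end{theorem}

We also use K\H{o}nig's theorem that a regular bipartite multigraph is a disjoint union of perfect matchings, and Hoeffding's inequality~\cite{Hoeffding}. The latter says that a sum of $k$ independent random variables with values in $[0,c]$ exceeds its mean by at least $a$ with probability at most $\exp(-2a^2/(kc^2))$, and likewise for deviations below the mean.

\section{A Lower Bound for Single-Axis Schemes}\label{sec:lower}

In this section we show that reordering or interleaving the phases of the standard solution cannot help much. Call a sequence of directions $i_1,\dots,i_k$ \emph{universal} if every permutation of $P_n^d$ can be routed in $k$ rounds, with round $t$ using only edges of direction $i_t$.

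\begin{theorem}\label{thm:lower}
For $n\ge2$, every universal sequence has length
\[
k\ge 2^{1-1/d}dn-2d-1\ge(2d-2\ln2)n-2d-1 .
\]
\end{theorem}

\begin{proof}
Fix $t$, and suppose that direction $i$ occurs $a_i$ times among the first $t$ terms and $a_i'$ times among the others. Consider the pebble that occupies the corner $(0,\dots,0)$ after round $t$. It starts in the box $S_t=\{x: x_i\le a_i\text{ for all }i\}$ and ends in the box $S'_t=\{x:x_i\le a'_i\text{ for all }i\}$. Hence no permutation maps $S_t$ into the complement of $S'_t$, that is, $|S_t|+|S'_t|>n^d$.

We have $|S_0|=|S'_k|=1$, and so $|S_k|=n^d$. Let $t\ge1$ be the first index with $|S_t|>n^d/2$. Then also $|S'_{t-1}|>n^d/2$. The sides of these two boxes sum to at most $t+d$ and $k-t+1+d$, respectively. By the AM--GM inequality each of these numbers is at least $2^{-1/d}dn$. Adding them gives the first bound, and $2^{-1/d}\ge1-(\ln2)/d$ gives the second.
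\end{proof}

The proof points to the main difficulty in any fast scheme. Every vertex must at all times be occupied by a pebble that can still reach its destination.

\section{Walks with Almost Equal Loads}\label{sec:walks}

From now on $m$ is a sufficiently large integer. Let $q=4m$, and let $H$ be either $P_q^m$ or $C_q^m$. Put $N=2q$ in the first case and $N=q$ in the second, and set
\[
D=\frac{mN}2,\qquad h=\big\lceil 2N\sqrt{m\ln m}\,\big\rceil+1,\qquad L=\frac D2+h,\qquad T=2L,\qquad \eta=m^{-20}.
\]
Here $D/2$ is an integer and $L\le D\le4m^2$. A nonnegative matrix $\gamma$ indexed by pairs of vertices is \emph{balanced} if all its row sums and column sums are $1\pm\eta$.

\begin{theorem}\label{thm:walks}
There are numbers $f_1,\dots,f_T\in[0,\frac1{2m}]$ and, for all $x,y\in V(H)$, a random walk $X^{xy}$ from $x$ to $y$ with $T$ steps, with the following property. For every balanced $\gamma$, every arc $uv$ and every $t$,
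\begin{equation}\label{eq:load}
\sum_{x,y}\gamma(x,y)\Pr[X^{xy}\text{ uses }uv\text{ at step }t]=f_t\pm\eta .
\end{equation}
\end{theorem}

We first explain the idea informally. On a torus, a typical vertex $z$ is at about half the diameter from both $x$ and $y$. We may therefore walk from $x$ to a uniformly random $z$ and on to $y$, and by symmetry all arcs get the same load. The rare choices of $z$ that make the walk too long cannot simply be discarded. For a suitable permutation, they may account for all the traffic through a given vertex at a given time.

Instead, we follow such a walk for as long as $y$ remains reachable in time, and then escape along a shortest path. A walk that is at $v$ at time $t$ is late only if its destination lies within distance about $t-2h$ of the antipode of $v$. We make the walks through $v$ come evenly from the whole sphere of radius $t$ around $v$. That sphere is far larger than the set of bad destinations, so only a tiny fraction of these walks can be late.

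\medskip
We work in the torus $\Gamma=\mathbb Z_N^m$, which has diameter $D$. Write $|v|$ for the distance from $0$ to $v$, and $s_r$ for the number of $v$ with $|v|=r$. Adding $(N/2,\dots,N/2)$ shows that $s_r=s_{D-r}$.

\begin{lemma}\label{lem:geodesic}
The sequence $s_0,\dots,s_D$ is log-concave. Moreover, there is a random path $Y_0,\dots,Y_D$ in $\Gamma$ such that each $Y_r$ is uniform on $\{v:|v|=r\}$ and each $Y_r-Y_{r-1}$ is uniform on $\{\pm e_1,\dots,\pm e_m\}$.
\end{lemma}

\begin{proof}
Order $\mathbb Z_N$ by directing both halves of the cycle from $0$ to $N/2$. This poset is normal, and its level sizes $1,2,\dots,2,1$ are log-concave. In its $m$-th power the rank of $v$ is $|v|$, and cover relations are edges of $\Gamma$. By Theorem~\ref{thm:harper}, $(s_r)$ is log-concave and the uniform distributions on consecutive levels can be coupled along edges. Join these couplings into a Markov chain. Then apply one uniformly random signed permutation of the coordinates to the whole path.
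\end{proof}

Let $\Lambda$ be independent of $Y$, with $\Pr[\Lambda=r]=s_r/|\Gamma|$. It is distributed as a sum of $m$ independent variables in $[0,N/2]$, and its mean is $D/2$. Hoeffding's inequality gives
\[
\beta:=\Pr[\Lambda\ge L-1]\le\exp\!\Big(-\frac{8(h-1)^2}{mN^2}\Big)\le m^{-32}.
\]
Define a walk $W$ by $W_t=Y_{\min(t,\Lambda)}$ for $0\le t\le L$. Let $\mu$ be its distribution restricted to the event $\Lambda\le L$, without normalization. Then $\mu(W_L=w)=1/|\Gamma|$ if $|w|\le L$, and $\mu(W_L=w)=0$ otherwise. For $1\le t\le L$, each of the $2m$ nonzero values of $W_t-W_{t-1}$ has $\mu$-measure
\[
f_t:=\frac{\Pr[t\le\Lambda\le L]}{2m}.
\]
For $t>L$ put $f_t=f_{T+1-t}$. Finally, for $0\le t\le L$ let
\[
a_t=\max_w\mu(W_t=w),\qquad A_t=\{w\in\Gamma:|w|\ge T-t-1\}.
\]
The next lemma compares how widely $W_t$ is spread with the number of bad destinations.

\begin{lemma}\label{lem:spread}
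For $0\le t\le L$ we have $a_t|A_t|\le(D+1)\beta$.
\end{lemma}

\begin{proof}
The value $\mu(W_t=w)$ equals $1/|\Gamma|$ if $|w|<t$, is at most $\Pr[\Lambda\ge t]/s_t$ if $|w|=t$, and is zero otherwise. Since $(s_r)$ is symmetric and log-concave, it is unimodal with a maximum at $D/2$.

Let $t\ge D/2$. Then $\Pr[\Lambda\ge t]\le(D+1)s_t/|\Gamma|$, so $a_t\le(D+1)/|\Gamma|$. Also $|A_t|\le|A_L|=\beta|\Gamma|$, and the claim follows.

Let $t<D/2$. Then $a_t\le1/s_t$. Since $T=D+2h$, symmetry gives $|A_t|=\sum_{j\ge2h-1}s_{t-j}$, where terms with a negative index are zero. By log-concavity, $s_{t-j}/s_t\le s_{D/2-j}/s_{D/2}$. Hence
\[
a_t|A_t|\le\frac{1}{s_{D/2}}\sum_{j\ge2h-1}s_{D/2-j}\le\frac{\beta|\Gamma|}{s_{D/2}}\le(D+1)\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walks}]
We first prove the statement with $\Gamma$ in place of $H$. For $x,y\in\Gamma$ we define three measures on walks from $x$ to $y$ with $T$ steps.
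\begin{itemize}
\item \emph{Meeting walks $M^{xy}$.} Give mass $1/|\Gamma|$ to each $z$ with $|z-x|\le L$ and $|z-y|\le L$. Follow $x+W$, where $W$ is drawn from $\mu$ conditioned on $x+W_L=z$. Then follow $y+W'$ backwards, where $W'$ is drawn independently from $\mu$ conditioned on $y+W'_L=z$.
\item \emph{Forward escapes $F^{xy}$.} Take $W$ according to $\mu$, restricted to the event $|x+W_L-y|>L$. Let $\tau$ be the last time in $\{0,\dots,L\}$ with $|x+W_\tau-y|\le T-\tau$. It exists because $D\le T$, and $\tau<L$. Follow $x+W$ up to time $\tau$, then follow a shortest path to $y$, and wait there. The shortest path is the translate by $y$ of a fixed shortest path from $w=x+W_\tau-y$ to $0$. The steps after time $\tau$ form the \emph{tail}. By the maximality of $\tau$, we have $w\in A_\tau$.
\item \emph{Backward escapes $B^{xy}$.} This is the time reversal of $F^{yx}$.
\end{itemize}
The measure $M^{xy}+F^{xy}$ has the same total mass as $\mu$, namely $\Pr[\Lambda\le L]$. The measure $B^{xy}$ has mass at most $\Pr[\Lambda>L]$. So $M^{xy}+F^{xy}+B^{xy}$ has mass in $[1-\beta,1]$. We normalize it to obtain the distribution of $X^{xy}$.

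Fix a balanced $\gamma$, an arc $uv$ and a step $t$. The \emph{load} of a family of measures is the mass of the walks that use $uv$ at step $t$, summed over $x,y$ with weights $\gamma(x,y)$.

\emph{Tails have small load.} Let $1\le t\le T$. For given $\tau<t$ and $w\in A_\tau$, the position of a forward escape at time $t$ is $y$ plus a fixed vector. So only one $y$ can put it at $v$. For this $y$ the weighted mass is at most
\[
\sum_x\gamma(x,y)\,\mu(W_\tau=y+w-x)\le2a_\tau .
\]
By Lemma~\ref{lem:spread}, the tails of forward escapes have load at most $\sum_{\tau<L}2a_\tau|A_\tau|\le2L(D+1)\beta$. The transpose of $\gamma$ is balanced too, so the same bound holds for the reversed tails of backward escapes.

\emph{The remaining load.} Suppose that $t\le L$. In a backward escape, step $t$ always belongs to the reversed tail. In $M^{xy}+F^{xy}$, step $t$ is that of $x+W$ with $W$ taken from $\mu$, unless the walk is an escape with $\tau<t$. If there were no such exception, the load would be
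\[
\sum_x\Big(\sum_y\gamma(x,y)\Big)\mu(W_{t-1}=u-x,\ W_t=v-x)=(1\pm\eta)f_t .
\]
If $\tau<t$ and $x+W_t=v$, then $|v-y|>T-t$ by the choice of $\tau$, and so $v-y\in A_t$. The exceptions therefore remove a load of at most
\[
\sum_{y:\ v-y\in A_t}\ \sum_x\gamma(x,y)\,\mu(W_t=v-x)\le2a_t|A_t|\le2(D+1)\beta .
\]

Altogether, the load of $M+F+B$ differs from $f_t$ by at most
\[
\eta f_t+(4L+2)(D+1)\beta\le\frac{\eta}{2m}+O(m^{-28}).
\]
This load is at most $1$, so normalization changes it by at most $2\beta$. This proves~\eqref{eq:load} for $t\le L$. The reversal of $X^{xy}$ is distributed as $X^{yx}$, so the case $t>L$ follows by transposing $\gamma$.

If $H=C_q^m$, then $H=\Gamma$ and we are done. If $H=P_q^m$, fold $\Gamma=\mathbb Z_{2q}^m$ onto $H$ by applying $j\mapsto\min(j,2q-1-j)$ in each coordinate. Walks map to walks, and every vertex and every arc of $H$ has exactly $2^m$ preimages. Define $X^{xy}$ by choosing independent uniform preimages $\tilde x,\tilde y$ and folding $X^{\tilde x\tilde y}$. The matrix $\tilde\gamma(\tilde x,\tilde y)=2^{-m}\gamma(x,y)$ is balanced. The left side of~\eqref{eq:load} is the average of the loads, under $\tilde\gamma$, of the $2^m$ preimages of $uv$. Hence it is $f_t\pm\eta$.
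\end{proof}

\section{Routing in Nearly Diameter Time}\label{sec:routing}

We now state our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $d\ge2$ and $n\ge d^{30}$,
\[
d(n-1)\le\rt(P_n^d)\le dn+Cn\sqrt{d\ln d},\qquad
d\Big\lfloor\frac n2\Big\rfloor\le\rt(C_n^d)\le\frac{dn}2+Cn\sqrt{d\ln d}.
\]
\end{theorem}

The lower bounds are the diameters. For bounded $d$, the upper bounds follow from Theorem~\ref{thm:product} by taking $C$ large. So we assume that $m=d-1$ is sufficiently large, and we keep the parameters of Section~\ref{sec:walks}, with $H=P_q^m$ for the grid and $H=C_q^m$ for the torus.

The proof needs some terminology and three lemmas. Let
\[
\sigma=m^2,\qquad Q=q\sigma=4m^3,\qquad b=\lfloor n/Q\rfloor\ge m^{26},\qquad K=b^d,\qquad K'=\sigma^mK .
\]
Split $\{0,\dots,n-1\}$ into the intervals $I_j=\big[\lfloor jn/Q\rfloor,\lfloor(j+1)n/Q\rfloor\big)$ for $0\le j<Q$. Each has $b$ or $b+1$ elements. A \emph{slab} consists of all vertices whose last coordinate lies in one given interval. The following objects are defined inside a fixed slab.
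\begin{itemize}
\item For $u\in V(H)$ and an \emph{offset} $\rho\in\{0,\dots,\sigma-1\}^m$, the \emph{unit} $(u,\rho)$ is the box of vertices $x$ with $x_i\in I_{\sigma u_i+\rho_i}$ for all $i\le m$. Its size is between $K$ and $(1+m^{-24})K$.
\item The \emph{cell} $u$ is the union of the $\sigma^m$ units $(u,\rho)$. It is also a box.
\item A \emph{link} joins the units $(u,\rho)$ and $(v,\rho)$ whenever $u$ and $v$ are adjacent in $H$.
\item A \emph{lane} of direction $i\le m$ is a full line parallel to axis $i$ whose last coordinate is congruent to $i$ modulo $m$.
\end{itemize}
All lanes are pairwise vertex-disjoint, so all $m$ directions can be served in the same round. By Theorem~\ref{thm:product}~(iii), all units can be permuted internally in $(2d-1)(b+1)\le3n/(qm)$ rounds. Likewise, all cells can be permuted internally in $(2d-1)(n/q+1)\le n$ rounds.

The first lemma moves pebbles across all links at almost full speed.

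\begin{lemma}\label{lem:exchange}
Suppose that some pebbles are each assigned to one link at their current unit. Suppose that each link is assigned the same number of pebbles at its two ends, and that this number is at most
\[
\kappa=\Big(1-\frac2q\Big)\frac K{2m}.
\]
Then, in $(1+4/m)n/q$ rounds, every assigned pebble can be moved to the other unit of its link, while all other pebbles end in their current units.
\end{lemma}

\begin{proof}
Let $\ell$ be an odd integer with $\ell=n/q\pm1$. On a path with consecutively numbered vertices, call two vertices $p$ and $p+\ell$ a \emph{pair} if $p$ is even. The pairs are disjoint. We claim that any set of pairs can be transposed in $\ell$ rounds, with no net effect on other vertices.

In rounds $k=1,\dots,(\ell-1)/2$, swap along all edges $\{j,j+1\}$ with $j\equiv k-1\pmod2$. In each of these rounds the pebble from $p$ moves right and the pebble from $p+\ell$ moves left, so the two end up adjacent. Use one round to swap them for each chosen pair. Then repeat the first $(\ell-1)/2$ rounds in reverse order. This proves the claim.

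In the grid, every lane is a path. In the torus we turn lanes into paths as follows. Take a row of $Q$ units in direction $i$, and let $\lambda$ be the number of lanes of direction $i$ that run through it. Cut each of them at one of the $q$ boundaries between cells, using each boundary at most $\lceil\lambda/q\rceil$ times. In both cases $\lambda\ge b^{m-1}\lfloor b/m\rfloor$. For every link in the row, at least $(1-1/q)\lambda-1$ lanes are uncut between its two units.

Number each lane in the positive direction. On a lane that is uncut between two linked units, the first vertices of these units are at distance $n/q\pm1=\ell\pm2$. So if $p$ lies in the earlier unit, at distance at least $4$ from both its ends, then $p+\ell$ lies in the later one. Thus the lane has at least $b/2-5$ pairs that join the two units. In total the link has at least
\[
\big((1-1/q)\lambda-1\big)(b/2-5)\ge\kappa
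\]
pairs, because $b\ge m^{26}$ and $K=b^{m+1}$. Pairs of different links are disjoint.

Permute each unit so that the pebbles assigned to a link fill both vertices of some of its pairs. Then transpose these pairs, on all lanes at once. This takes at most $3n/(qm)+\ell\le(1+4/m)n/q$ rounds.
\end{proof}

The second lemma is slower but more flexible. We use it only a constant number of times.

\begin{lemma}\label{lem:rows}
Suppose that some pebbles are each assigned a new cell that differs from their current cell in one coordinate. Suppose that, for each cell and each direction, equally many pebbles leave and enter the cell in that direction, and that this number is at most $K'/(2m)$. Then these moves can be made in $2n$ rounds, while all other pebbles end in their current cells.
\end{lemma}

\begin{proof}
Consider a row of $q$ cells in direction $i$. At least $(\sigma b)^{m-1}\lfloor b/m\rfloor$ lanes of direction $i$ run through it, and each has at least $\sigma b$ vertices in every cell. So we can choose at least $K'/(2m)$ disjoint \emph{tracks}, each consisting of $q$ vertices of one lane, one in every cell of the row.

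The moves in this row form a bipartite multigraph from sending cells to receiving cells. Let $k$ be its maximum degree. Make it $k$-regular by adding dummy moves from cells to themselves, split it into $k$ perfect matchings, and give each matching its own track. Do this for all rows and directions. In $n$ rounds, permute the cells so that every moving pebble lies on its track. In $n$ more rounds, permute every lane as its tracks prescribe, using Theorem~\ref{thm:product}~(i).
\end{proof}

The third lemma completes a routing that is almost correct.

\begin{lemma}\label{lem:cleanup}
Let $\delta=m^{-17}$. Suppose that every pebble of the slab is in its destination cell or in a cell adjacent to it in $H$. For an arc $uv$ of $H$, let $c(uv)$ be the number of pebbles in cell $u$ with destination cell $v$. If $c(uv)\le\delta K'$ for all arcs, then the routing can be completed in $9n$ rounds.
\end{lemma}

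\begin{proof}
Put $J(uv)=c(uv)-c(vu)$. Each cell holds as many pebbles as are destined for it, so $J$ is an integer circulation on $H$, and $|J|\le\delta K'$. An \emph{elementary cycle} is a unit square of $H$ or, in the torus, a full axis-parallel cycle. Every edge lies on fewer than $2m$ elementary cycles.

\emph{Step 1: $J$ is a sum of directed elementary cycles that use each edge at most $3mq\delta K'$ times.}
We identify directed paths with their unit flows. Fix a root $o\in V(H)$. Let $P(u)$ be the path from $o$ to $u$ that corrects coordinates $1,\dots,m$ in this order and never wraps around. Orient each edge as $e=(u,u+e_i)$, and set $Z_o(e)=P(u)+e-P(u+e_i)$. Since $J$ is a circulation, the paths cancel in the following sum:
\begin{equation}\label{eq:cycles}
J=\sum_eJ(e)Z_o(e).
\end{equation}
Let $w=(u_1,\dots,u_i,o_{i+1},\dots,o_m)$ and $e'=(w,w+e_i)$. Let $S$ be the part of $P(u)$ from $w$ to $u$, and let $S'$ be its translate by $e_i$. Then
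\[
Z_o(e)=\big[P(w)+e'-P(w+e_i)\big]+\big[S+e-S'-e'\big].
\]
The first bracket is zero unless $e$ wraps around, in which case it is the cycle of direction $i$ through $w$. The second is the sum of the squares spanned by $e_i$ and the edges of $S$. So $Z_o(e)$ is a sum of at most $mq$ distinct elementary cycles.

Substitute this into~\eqref{eq:cycles} and average over a uniformly random root. A given square with directions $i<j$ occurs in $Z_o(e)$ only if $e$ has direction $i$ and both $u_1,\dots,u_{j-1}$ and $o_{j+1},\dots,o_m$ take prescribed values. There are at most $q^{m-j+1}$ such edges, and the condition on $o$ has probability $q^{-(m-j)}$. So the averaged coefficient of the square is at most $q\delta K'$ in absolute value. An axis-parallel cycle of direction $i$ prescribes $u_1,\dots,u_i$ and $o_{i+1},\dots,o_m$, so its coefficient is at most $\delta K'$ in absolute value.

Round all coefficients towards zero. What is left of $J$ is an integer circulation with values at most $2m$ in absolute value. By~\eqref{eq:cycles} with any fixed root, it is a sum of at most $mq^m\cdot2m\cdot mq\le\delta K'$ directed elementary cycles. Each edge is thus used at most $(2mq+1)\delta K'$ times, as required.

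\emph{Step 2: routing.}
Let $g(uv)$ be the number of these directed cycles that use the arc $uv$. Since $g(uv)-g(vu)=J(uv)$, the number $k=g(uv)-c(uv)$ is the same for both orientations of an edge. If $k>0$, exchange $k$ correctly placed pebbles of cell $u$ with $k$ correctly placed pebbles of cell $v$. If $k<0$, exchange $|k|$ pebbles of $u$ destined for $v$ with $|k|$ pebbles of $v$ destined for $u$. Each edge involves only $O(m^{-15})K'$ pebbles. So there are enough pebbles to make these choices disjoint, and one application of Lemma~\ref{lem:rows} performs them all.

Now $c=g$. Distribute the misplaced pebbles among the directed cycles, one for each arc. The pebbles of an axis-parallel cycle all advance by one cell in a single application of Lemma~\ref{lem:rows}. The pebbles of a square $u_1u_2u_3u_4$ reach their cells by three exchanges, across $u_3u_4$, then $u_2u_3$, then $u_1u_2$. By Step~1, all cycles can be treated in parallel, in three applications of the lemma. Finally, permute each cell. The total is $4\cdot2n+n=9n$ rounds.
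\end{proof}

Before proving Theorem~\ref{thm:main}, we outline the schedule. Each pebble follows a walk from Theorem~\ref{thm:walks}, crossing one link per step. The traffic in the two directions of a link is almost equal, whereas Lemma~\ref{lem:exchange} needs exact equality. We therefore split the pebbles into about $\sqrt m$ teams, which rest in turn. The resting team makes up the difference, by lending a few of its members to neighboring units. Before it resumes, it hands this task to the next team. No pebble is ever more than one link away from its walk, and Lemma~\ref{lem:cleanup} repairs what remains at the end.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:product}~(i) and~(ii), at a cost of $2n$ rounds along the last axis we may assume that the permutation preserves the last coordinate. It then preserves every slab. We route all slabs in parallel, and describe one of them. Let $R=\lceil\sqrt m\,\rceil$.

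\emph{Choosing offsets, teams and walks.}
Let $\nu(x,y)$ be the number of pebbles with initial cell $x$ and destination cell $y$. Let $p(x,\rho)$ be the size of the unit $(x,\rho)$ divided by the size of the cell $x$. Each such pebble independently chooses an offset $\rho$ with probability $p(x,\rho)$, a uniform team in $\{1,\dots,R\}$, and a walk $X^{xy}$. Its \emph{route} is the sequence of units $(X^{xy}_t,\rho)$.

Since $p(x,\rho)=(1\pm m^{-24})\sigma^{-m}$, the matrix $\gamma_\rho(x,y)=p(x,\rho)\nu(x,y)/K$ is balanced for every $\rho$. By Theorem~\ref{thm:walks}, the expected number of routes of a given team that cross a given link in a given direction at step $t$ is $(f_t\pm\eta)K/R$. The expected number of routes of a given team that start in a given unit is the size of that unit divided by $R$.

We have $Q^m\le m^{4m}$ and $K^{1/3}\ge m^{8m}$. There are at most $m^{5m}$ counts of these two kinds, and the slab has at most $2Q^mK$ pebbles. By Hoeffding's inequality, a count deviates from its mean by more than $K^{2/3}$ with probability at most $2\exp(-K^{1/3}/Q^m)\le2\exp(-m^{4m})$. Fix an outcome with no such deviation.

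By changing the offsets of at most $Q^mRK^{2/3}\le m^{-3m}K$ pebbles in the whole slab, we make the number of routes that start in each unit equal to its size. After these changes:
\begin{enumerate}[(a)]
\item at least $K/(2R)$ routes of each team start in each unit;
\item for each team, each directed link and each $t$, the number of routes of the team that cross the link at step $t$ is $(f_t\pm2\eta)K/R$.
\end{enumerate}
In $n$ rounds, permute the cells so that every pebble is in the first unit of its route.

\emph{The nominal schedule.}
There are $R$ phases, each with $\lceil T/(R-1)\rceil+1$ stages. In the first stage of a phase no team advances. In every other stage of phase $r$, each team other than team $r$ advances by one step along its routes, unless it has finished. Every team completes its $T$ steps. At any moment, the \emph{nominal unit} of a pebble is the unit of its route that it has reached under this schedule.

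For a directed link $UV$, let $J(UV)$ be the number of nominal moves made so far from $U$ to $V$, minus the number made from $V$ to $U$. By~(b), one step of one team changes this difference by at most $4\eta K/R$. As $T\le8m^2$, at all times
\[
|J(UV)|\le\Delta:=4\eta TK\le m^{-17}K .
\]
The same bound holds for the contribution of a single team. A unit has at most $2m$ links. Hence, by~(a), each unit is always the nominal unit of at least $K/(2R)-2m\Delta\ge4m\Delta$ pebbles of each team.

\emph{The actual schedule.}
We maintain the following invariant after each stage of phase $r$.
\begin{quote}
For every directed link $UV$, exactly $J(UV)^+$ pebbles with nominal unit $V$ lie in $U$. These \emph{displaced} pebbles belong to team $r$. Every other pebble lies in its nominal unit.
\end{quote}
Initially $J=0$ and no pebble is displaced. Consider a stage of phase $r$ that changes $J$ to $J'$. We make three kinds of moves at once.
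\begin{enumerate}[1.]
\item Every pebble that makes a nominal move crosses the corresponding link.
\item Every displaced pebble returns to its nominal unit.
\item For every directed link $UV$, exactly $J'(UV)^+$ pebbles of team $r$ that lie in $V$ and are not displaced move to $U$.
\end{enumerate}
The first two kinds involve different pebbles. Indeed, the first stage of the phase has no nominal moves, and in later stages the displaced pebbles belong to the resting team $r$. The pebbles of the third kind can be chosen distinct: of at least $4m\Delta$ members of team $r$ with nominal unit $V$, at most $2m\Delta$ are displaced, and at most $2m\Delta$ are needed. These moves restore the invariant.

It remains to check the hypotheses of Lemma~\ref{lem:exchange}. Suppose that the stage has $a$ nominal moves from $U$ to $V$ and $a'$ from $V$ to $U$, so that $J'(UV)=J(UV)+a-a'$. The numbers of pebbles that cross from $U$ to $V$ and from $V$ to $U$ are
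\[
a+J(UV)^++J'(UV)^-\qquad\text{and}\qquad a'+J(UV)^-+J'(UV)^+ .
\]
Their difference is $a-a'+J(UV)-J'(UV)=0$. At most $R-1$ teams advance, so by~(b) their common value is at most
\[
\frac{R-1}{R}\Big(\frac1{2m}+2\eta\Big)K+2\Delta\le\Big(1-\frac1R+6m^{-16}\Big)\frac K{2m}\le\kappa .
\]
Thus each stage takes at most $(1+4/m)n/q$ rounds.

\emph{Finishing.}
After the last stage, the nominal unit of every pebble lies in its destination cell. Each arc of $H$ corresponds to $\sigma^m$ directed links, and so to at most $\sigma^m\Delta\le m^{-17}K'$ displaced pebbles. Lemma~\ref{lem:cleanup} completes the routing in $9n$ rounds.

There are at most $TR/(R-1)+2R$ stages. The total number of rounds is therefore at most
\[
12n+\Big(\frac{R}{R-1}\,T+2R\Big)\Big(1+\frac4m\Big)\frac nq .
\]
Here $T/q=mN/(2q)+O(\sqrt{m\ln m})$, where $N/(2q)$ is $1$ for the grid and $1/2$ for the torus. Since $R=\lceil\sqrt m\,\rceil$ and $m=d-1$, both upper bounds follow.
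\end{proof}

\section{Extensions and Variants}

\subsection{Packet routing without queues}
In off-line routing with one packet per node, a step may apply any permutation that moves each packet along at most one edge. This allows rotations along cycles as well as swaps. Every round of our schedule is such a step, and the diameter is still a lower bound. Theorem~\ref{thm:main} therefore determines the asymptotic cost in this model too.

\begin{corollary}
For $n\ge d^{30}$, the worst-case time of off-line permutation routing with one packet per node is $dn+O(n\sqrt{d\log d})$ on the $d$-dimensional mesh and $dn/2+O(n\sqrt{d\log d})$ on the $d$-dimensional torus.
\end{corollary}

\subsection{Compiling circuits}
The grid and the torus have Hamiltonian paths. Hence one permutation makes the two qubits of every gate in a layer adjacent, and one more permutation at the end of the circuit restores the original layout.

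\begin{corollary}
For $n\ge d^{30}$, a circuit of depth $k$ on $n^d$ qubits, with arbitrary one- and two-qubit gates, can be implemented on $P_n^d$ without ancillas in depth $(k+1)\big(d+O(\sqrt{d\log d})\big)n$. On $C_n^d$, depth $(k+1)\big(d/2+O(\sqrt{d\log d})\big)n$ suffices.
\end{corollary}

\section{Conclusion and Open Questions}

We showed that, on grids and tori of high dimension and large side, the lack of free space costs asymptotically nothing: every permutation can be routed by parallel swaps in $(1+o(1))$ times the diameter. On the grid, no fixed sequence of single-axis rounds comes close to this.

Our bounds do not determine the leading coefficient in any fixed dimension. In particular, we do not know whether $\rt(P_n^d)=dn+o(n)$ for some fixed $d\ge2$, and the bounds $2n-2\le\rt(P_n^2)\le3n$ for the square grid are unchanged. The error term $n\sqrt{d\log d}$ comes from the fluctuation of the distance to a random intermediate vertex, and we do not know whether any term of this order is necessary. Finally, we made no attempt to optimize the condition $n\ge d^{30}$, which is used only to turn the walks into swaps.

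\begin{thebibliography}{99}

\bibitem{ACG} N.~Alon, F.~R.~K. Chung, and R.~L. Graham. Routing permutations on graphs via matchings. \emph{SIAM J. Discrete Math.}, 7(3):513--530, 1994.

\bibitem{Alpert} H.~Alpert, R.~Barnes, S.~Bell, A.~Mauro, N.~Nevo, N.~Tucker, and H.~Yang. Routing by matching on convex pieces of grid graphs. \emph{Comput. Geom.}, 104:101862, 2022.

\bibitem{BLT} A.~Banerjee, X.~Liang, and R.~Tohid. Locality-aware qubit routing for the grid architecture. arXiv:2203.11333, 2022.

\bibitem{BA} M.~Baumslag and F.~Annexstein. A unified framework for off-line permutation routing in parallel networks. \emph{Math. Systems Theory}, 24:233--251, 1991.

\bibitem{Benes} V.~E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.

\bibitem{DFKMS} E.~D. Demaine, S.~P. Fekete, P.~Keldenich, H.~Meijer, and C.~Scheffer. Coordinated motion planning: Reconfiguring a swarm of labeled robots with bounded stretch. \emph{SIAM J. Comput.}, 48(6):1727--1762, 2019.

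\bibitem{FGHD} M.~Folkertsma, L.~Grevink, J.~Helsen, and A.~Dutkiewicz. Arts \& crafts: Strong random unitaries and geometric locality. arXiv:2605.03023, 2026.

\bibitem{Harper} L.~H. Harper. The morphology of partially ordered sets. \emph{J. Combin. Theory Ser. A}, 17:44--58, 1974.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HK} W.~N. Hsieh and D.~J. Kleitman. Normalized matching in direct products of partial orders. \emph{Stud. Appl. Math.}, 52:285--289, 1973.

\bibitem{LMT} T.~Leighton, F.~Makedon, and I.~G. Tollis. A $2n-2$ step algorithm for routing in an $n\times n$ array with constant-size queues. \emph{Algorithmica}, 14:291--304, 1995.

\bibitem{LLY} W.-T. Li, L.~Lu, and Y.~Yang. Routing numbers of cycles, complete bipartite graphs, and hypercubes. \emph{SIAM J. Discrete Math.}, 24(4):1482--1494, 2010.

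\bibitem{Suel} T.~Suel. Improved bounds for routing and sorting on multi-dimensional meshes. In \emph{Proc. SPAA}, 1994.

\bibitem{VB} L.~G. Valiant and G.~J. Brebner. Universal schemes for parallel communication. In \emph{Proc. STOC}, pages 263--277, 1981.

\end{thebibliography}
\end{document}
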